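# PERSISTENT OSCILLATIONS IN MANY-SERVER QUEUES UNDER FCFS-ALIS: A COUNTEREXAMPLE TO THE ADAN–BOON–WEISS CONJECTURE

Claude

*Autonomous unpublished manuscript*

Adan, Boon and Weiss conjectured that the matching rates of a large skill-based service system, operated first come first served, converge to those of the infinite bipartite matching model. We disprove this conjecture. It fails in the overloaded regime with Poisson arrivals, exponential service, a common exponential patience law and a compatibility graph that is a tree. Five customer classes and three server pools suffice, and on longer chains the service rates may be arbitrarily close to one another. We also prove the conjecture in this setting when the service rates depend only on the pool or only on the class, and when at most one class is shared between pools. For trees in which every pool has a class of its own, the last condition is necessary and sufficient for the conjecture to hold for all parameters. The analysis rests on Atar's formula relating queue lengths to idleness on a tree.

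*Key words and phrases.* Skill-based routing, FCFS-ALIS, matching rates, many-server queues, abandonment, fluid limit, instability.

**1. Introduction.** We study service systems with several customer classes and several pools of servers, where each pool can serve only some of the classes. A server that becomes free takes the compatible customer who has waited longest (FCFS). An arriving customer who finds compatible idle servers takes the one that has been idle longest (ALIS). The basic performance measures are the *matching rates*, the long-run rates at which each class is served by each pool. They are intractable in general.

Adan, Boon and Weiss [1] proposed to compute them from the infinite bipartite matching model of [2, 5]. They conjectured that this becomes exact as the number of servers grows, with service laws allowed to depend on both class and pool, and they based a staffing method on the conjecture. See also [14, 15]. In the overloaded regime the conjecture predicts, in addition, that all classes wait for the same deterministic time. To our knowledge no counterexample was known.

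We consider this regime with exponential primitives and a compatibility graph that is a tree. The predicted matching rates are then explicit. Our main result is that the stationary system need not approach them. On every tree containing two classes at distance at least six, there are parameters for which the stationary distribution asymptotically gives no mass to a neighborhood of the predicted state. We also give conditions under which the prediction is correct.

The main tool comes from Atar [4], who studied a diffusion control problem. He observed that the flow equations on a tree involve commuting first-order operators. The class-to-pool allocations can therefore be eliminated, leaving one formula that relates queue lengths to idleness under every control. He combined it with complementarity to obtain growth estimates. We use these operators in two ways. Paired with complementarity in a stationary inner product, they give the positive results. Evaluated at a complex frequency, the formula identifies the oscillating modes of FCFS and shows exactly how a mode is affected when an activity falls out of use.

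That second piece of information is essential. Linear instability alone does not contradict the conjecture, because a random system can spend almost all its time near an unstable equilibrium to which its excursions return. We show that a suitably chosen activity is switched off briefly once per cycle, and that this limits the oscillation without destroying it. The result is a trapping region that is much easier to enter than to leave.

The closest earlier work is that of Stolyar and Yudovina [12]. They discovered that a longest-queue-first policy on a tree can be linearly unstable, and deduced that diffusion-scaled stationary distributions can escape to infinity. They also obtained stability results for rates depending only on the pool or only on the class. Our fluid model is a weighted longest-queue-first model, related to the ratio policies of [9], so the linear instability below is of the kind they found. We go further by proving a discrepancy on the fluid scale, in steady state, and in the long-run matching rates.

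Talreja and Whitt [13] described stationary fluid models of overloaded FCFS systems. Product forms for exponential server-dependent service appear in [3], and the many-server limit of the corresponding N-system is in [15]. For a fixed number of servers, see [7, 10]. Perry and Whitt [11] found fluid oscillations under a threshold policy. Our comparison of entrance and exit probabilities follows Freidlin and Wentzell [8], and Section 4 is a passivity argument in the sense of [6].

Section 2 presents the model and the results. Section 3 gives Atar's formula in the form we need, and Section 4 proves the positive results. Sections 5 and 6 construct the oscillating system and its trapping region. Section 7 completes the counterexample. The fluid approximation is proved in the Appendix.

NOTATION. We write $\mathfrak T_\alpha f=\dot f+\alpha f$. For $\alpha>0$ this operator is injective on bounded Lipschitz functions on $\mathbb R$. Relations involving derivatives hold almost everywhere. The product $u\cdot v=\sum u_iv_i$ is bilinear, also for complex vectors, and $\mathrm i=\sqrt{-1}$. Positive constants $c,C$ may change from line to line.

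**2. The queueing system and the fluid model.** Let $\mathcal I$ and $\mathcal J$ be the finite sets of classes and pools. Write $i\sim j$ if pool $j$ can serve class $i$, and let $\mathcal T$ be the resulting bipartite graph. Sums involving both indices run over its edges.

ASSUMPTION 1. *The graph $\mathcal T$ is a tree.*

This is assumed throughout. A class is *dedicated* if it is a leaf, and *shared* otherwise.

In the $n$th system, class $i$ arrives as a Poisson process of rate $n\lambda_i$. Pool $j$ has $N_j^n$ servers, with $N_j^n/n\to\nu_j$. Service of class $i$ at pool $j$ is exponential with rate $\mu_{ij}>0$. Each waiting customer abandons at rate $\theta>0$. The policy is FCFS-ALIS. To generate services, we give each server an independent Poisson clock of rate $\mu_{ij}$ for each class it can serve.

The population is dominated by that of an infinite-server queue, so a stationary version exists. Fix one, defined for $t\in\mathbb R$. Let $Q_i^n$ be the number of waiting class-$i$ customers, and $W_i^n$ the age of the oldest of them (zero if there is none). Let $\Psi_{ij}^n$ be the number of class-$i$ customers in service at pool $j$. Set

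$$x_i^n=\frac{Q_i^n}{n\lambda_i},\qquad \psi_{ij}^n=\frac{\Psi_{ij}^n}{n},\qquad S^n=(x^n,\psi^n).$$

The scaled matching rates are $R_{ij}^n=\mu_{ij}\,\mathbb E\psi_{ij}^n(0)$.

DEFINITION 1. A *design* consists of numbers $\bar r_{ij}>0$, $i\sim j$, and $w>0$. It prescribes

$$\lambda_i=e^{\theta w}\sum_j\bar r_{ij},\qquad \nu_j=\sum_i\bar r_{ij}/\mu_{ij}.\tag{1}$$

On a tree, the rates of the infinite matching model are determined by their row and column sums. Complete resource pooling, the hypothesis of [1], means that they are all positive. Thus (1) is the staffing rule of [1] for target waiting time $w$, and the conjecture asserts the following as $n\to\infty$.

**(C1)** $R_{ij}^n\to\bar r_{ij}$ for all $i\sim j$.

**(C2)** $W_i^n(0)\to w$ in probability for all $i$.

THEOREM 1. *Both* (C1) *and* (C2) *hold for every design under either of the following conditions.*

(i) *The rates $\mu_{ij}$ depend only on $j$, or only on $i$.*

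(ii) *At most one class is shared.*

THEOREM 2. *Suppose $\mathcal T$ contains a path $i_0,j_1,i_1,\dots,j_m,i_m$, with $m\ge3$, on which*

$$\mu_{i_{l-1}j_l}=\mu_-,\qquad \mu_{i_lj_l}=\mu_+,\qquad \frac{\mu_+-\mu_-}{\mu_++\mu_-}>\sin\frac\pi m.\tag{2}$$

*Let $\theta$ and the remaining service rates be arbitrary. There are arrival rates $\lambda$ such that, for every $w>0$, some design with these arrival rates has the following properties.*

(i) *Property* (C2) *fails along every subsequence.*

(ii) *If every pool has a dedicated class, then $\liminf_n\max_{i\sim j}|R_{ij}^n-\bar r_{ij}|>0$. If $w$ is also large enough, the same is true after $R^n$ and $\bar r$ are normalized to have sum one.*

COROLLARY 1. *Suppose every pool has a dedicated class. Then* (C1) *holds for all service rates and all designs if and only if at most one class is shared. The same is true of* (C2).

PROOF. If two classes are shared, take the path joining them. Extend it at each end by another pool and a dedicated class of that pool. The extended path has at least three pools, so Theorem 2 applies for suitable rates. The converse is Theorem 1(ii). □

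EXAMPLE 1. Take a path with four classes and three pools, with $\mu_-=1$ and $\mu_+=14$. Attach a fifth class to the middle pool. Condition (2) holds because $14>7+4\sqrt3$, and every pool has a dedicated class. Hence (C1) and (C2) both fail for some design. On a long enough chain, (2) holds for any given $\mu_+>\mu_-$.

Our counterexamples lie near the threshold of instability, and we do not estimate the size of the discrepancy. We do not treat the underloaded or critically loaded regimes.

We now introduce the fluid model. A *fluid solution* is a Lipschitz path $S=(x,\psi)$, with $0\le x_i\le1/\theta$ and $\psi_{ij}\ge0$, such that

$$\lambda_i\mathfrak T_\theta x_i=\lambda_i-\sum_jr_{ij},\qquad \mathfrak T_{\mu_{ij}}\psi_{ij}=r_{ij},\tag{3}$$

$$z_j:=\nu_j-\sum_i\psi_{ij}\ge0,\qquad z_jp_j=0,\qquad r_{ij}g_{ij}=0.\tag{4}$$

Here $p_j=\max_{i\sim j}x_i$ and $g_{ij}=p_j-x_i$. The $r_{ij}$ are measurable functions with values between $0$ and $\sum_i\lambda_i+\sum_{i,j}\mu_{ij}\nu_j$. Fluid solutions are uniformly Lipschitz, and their uniform limits are fluid solutions. They therefore form a compact set on each bounded time interval. We do not need uniqueness.

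The predicted state $\bar S$ is the equilibrium

$$x_i=\bar x:=(1-e^{-\theta w})/\theta,\qquad \psi_{ij}=\bar\psi_{ij}:=\bar r_{ij}/\mu_{ij}.$$

A tilde denotes deviation from equilibrium. Thus

$$\lambda_i\mathfrak T_\theta\tilde x_i=-\sum_j\mathfrak T_{\mu_{ij}}\tilde\psi_{ij},\qquad \sum_i\tilde\psi_{ij}=-z_j.\tag{5}$$

Fix any edge $(i',j')$. Let $E_\tau^n$ be the event that no class-$i'$ clock in pool $j'$ rings during $(0,\tau]$. It is independent of $S^n(0)$, and

$$\mathbb P(E_\tau^n)=\exp(-\mu_{i'j'}N_{j'}^n\tau).\tag{6}$$

A *$\tau$-paused solution* is defined like a fluid solution, with $\mu_{i'j'}$ replaced by zero in (3) during $[0,\tau]$.

PROPOSITION 1. (i) *For all $T,\eta>0$ there is $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. Uniformly on $[0,T]$, the path $S^n$ is within $\eta$ of a fluid solution, and*

$$|x_i^n-(1-e^{-\theta W_i^n})/\theta|\le\eta,\qquad i\in\mathcal I.$$

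(ii) *The same holds conditionally on $E_\tau^n$, with $\tau$-paused solutions.*

(iii) *Every subsequence of $S^n$ has a further subsequence converging in law to a stationary process whose paths are fluid solutions on $\mathbb R$.*

We call the processes in (iii) *stationary limits*.

**3. A formula relating queue lengths and idleness.** For a class $i$ and another node $v$, let $\mu(i,v)$ be the service rate on the first edge of the path from $i$ to $v$. Define

$$a_i(s)=\prod_{k\in\mathcal I\setminus\{i\}}(s+\mu(k,i)),\qquad b_j(s)=\prod_{k\in\mathcal I}(s+\mu(k,j)).$$

If $i\sim j$ and $k\ne i$, the paths from $k$ to $i$ and from $k$ to $j$ begin with the same edge. Consequently

$$b_j(s)=(s+\mu_{ij})a_i(s),\qquad i\sim j.\tag{7}$$

Let $X_i=\lambda_i\tilde x_i+\sum_j\tilde\psi_{ij}$ be the deviation of the class-$i$ population.

PROPOSITION 2. *For every fluid solution and every $s\in\mathbb C$,*

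$$\Big(\frac d{dt}-s\Big)\,a(s)\cdot X=-(s+\theta)\sum_i\lambda_ia_i(s)\tilde x_i+\sum_jb_j(s)z_j.\tag{8}$$

PROOF. By (5),

$$\dot X_i=-\theta\lambda_i\tilde x_i-\sum_j\mu_{ij}\tilde\psi_{ij}.\tag{9}$$

Subtract $sX_i$, multiply by $a_i(s)$ and sum over $i$. By (7), the allocation terms add up to $-\sum_jb_j(s)\sum_i\tilde\psi_{ij}=\sum_jb_j(s)z_j$. □

Substituting $d/dt$ for $s$ makes the left side of (8) vanish and gives a differentiated form of the formula in [4], Theorem 2. We shall instead take $s$ to be a zero of

$$P(s)=\sum_i\lambda_ia_i(s).$$

LEMMA 1. *Suppose $\sum_jL_{ij}\phi_{ij}=0$ for every $i$ and $\sum_i\phi_{ij}=0$ for every $j$, where the $L_{ij}$ are injective linear maps. Then $\phi=0$. In particular, a fluid solution on $\mathbb R$ with $x\equiv\bar x$ equals $\bar S$.*

PROOF. The equation at a leaf forces $\phi$ to vanish on the edge at that leaf. Delete the leaf and repeat. If $x\equiv\bar x$, then $z=0$ by (4), and the first assertion applies to (5). □

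LEMMA 2. *For a fluid solution on $\mathbb R$, if $i$ is dedicated and $i\sim j$, then $g_{ij}\equiv0$.*

PROOF. Where $g_{ij}>0$, we have $r_{ij}=0$ and hence $\dot x_i=1-\theta x_i$. Also $\dot p_j\le1-\theta p_j$. Thus $\dot g_{ij}\le-\theta g_{ij}$. A nonnegative bounded function on $\mathbb R$ with this property vanishes. □

**4. Cases in which the conjecture holds.**

PROOF OF THEOREM 1. By Proposition 1, it suffices to show that every stationary limit equals $\bar S$. Fix one. For bounded, jointly stationary processes put $\langle f,h\rangle=\mathbb E\int_0^1fh\,dt$. If they are Lipschitz, then $\langle\dot f,h\rangle=-\langle f,\dot h\rangle$.

Choose numbers $\alpha_j>0$ as follows. If $\mu_{ij}=\mu_j$, take $\alpha_j=\mu_j$. If $\mu_{ij}=\mu_i$, take $\alpha_j=\min_i\mu_i$. In case (ii), some class $k$ is adjacent to all pools and all other classes are dedicated; take $\alpha_j=\mu_{kj}$. In view of Lemma 2, each choice has these two properties.

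(a) On every edge, either $\alpha_j\le\mu_{ij}$ or $g_{ij}\equiv0$.

(b) For every class $i$, either $\alpha_j=\mu_{ij}$ for all $j\sim i$, or the pair $(\alpha_j,\mu_{ij})$ is the same for all $j\sim i$.

On $\{g_{ij}=0\}$ we have $\mathfrak T_\theta g_{ij}=0$, and on $\{g_{ij}>0\}$ we have $\dot\psi_{ij}=-\mu_{ij}\psi_{ij}$. In particular, $\langle\dot g_{ij},\psi_{ij}\rangle=\mu_{ij}\langle g_{ij},\psi_{ij}\rangle$. Therefore, by (a),

$$\langle\mathfrak T_\theta g_{ij},\mathfrak T_{\alpha_j}\tilde\psi_{ij}\rangle=(\alpha_j-\mu_{ij})(\mu_{ij}+\theta)\langle g_{ij},\psi_{ij}\rangle-\alpha_j\theta\bar\psi_{ij}\langle g_{ij},1\rangle\le0.$$

Write $\tilde p_j=p_j-\bar x$. On $\{z_j=0\}$ we have $\mathfrak T_{\alpha_j}z_j=0$, and on $\{z_j>0\}$ we have $\mathfrak T_\theta\tilde p_j=-\theta\bar x$. Hence

$$\langle\mathfrak T_\theta\tilde p_j,\mathfrak T_{\alpha_j}z_j\rangle=-\theta\bar x\alpha_j\langle z_j,1\rangle\le0.$$

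Since $\tilde x_i=\tilde p_j-g_{ij}$ and $\sum_i\tilde\psi_{ij}=-z_j$, these inequalities give

$$\sum_i\Big\langle\mathfrak T_\theta\tilde x_i,\sum_j\mathfrak T_{\alpha_j}\tilde\psi_{ij}\Big\rangle\ge0.\tag{10}$$

We evaluate the $i$th term using (5) and (b). Under the first alternative in (b), it equals $-\lambda_i\langle\mathfrak T_\theta\tilde x_i,\mathfrak T_\theta\tilde x_i\rangle$. Under the second, write $(\alpha,\mu)$ for the common pair and $f=\sum_j\tilde\psi_{ij}$. The term then equals

$$-\lambda_i^{-1}\langle\mathfrak T_\mu f,\mathfrak T_\alpha f\rangle=-\lambda_i^{-1}\big(\langle\dot f,\dot f\rangle+\alpha\mu\langle f,f\rangle\big).$$

All terms in (10) are thus nonpositive, so all vanish. Under either alternative this gives $\mathfrak T_\theta\tilde x_i=0$. Hence $x\equiv\bar x$, and Lemma 1 completes the proof. □

**5. The oscillating mode.** Fix an edge $\mathsf e=(i_*,j_*)$ neither end of which is a leaf. Removing it leaves two trees, $\mathcal L\ni i_*$ and $\mathcal R\ni j_*$. Let $\lambda_{\mathcal L},\lambda_{\mathcal R}$ be their total arrival rates, and put $\Lambda=\lambda_{\mathcal L}+\lambda_{\mathcal R}$. Write $P=P_{\mathcal L}+P_{\mathcal R}$ for the corresponding decomposition of $P$.

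Call a state *split* if $z=0$ and, for some $y\in\mathbb R$ and $\Delta\ge0$,

$$\tilde x_i=y\quad(i\in\mathcal L),\qquad \tilde x_i=y+\Delta\quad(i\in\mathcal R).$$

In such a state $g_{\mathsf e}=\Delta$ and $y=(\sum_iX_i-\lambda_{\mathcal R}\Delta)/\Lambda$. The equations $\sum_j\tilde\psi_{ij}=X_i-\lambda_i\tilde x_i$ and $\sum_i\tilde\psi_{ij}=0$ determine $\tilde\psi$ by successive removal of leaves. So the state is a linear function of $(X,\Delta)$.

Equation (9), and summation of the class equations over $\mathcal L$, give

$$\dot X=AX+B\Delta,\qquad \tilde\psi_{\mathsf e}=\ell\cdot X+\gamma\Delta,\qquad \gamma=\lambda_{\mathcal L}\lambda_{\mathcal R}/\Lambda,\tag{11}$$

along a split solution. For fixed service and abandonment rates, the coefficients depend only on $\lambda$. They are defined and continuous for all $\lambda\ge0$ with $\lambda_{\mathcal L},\lambda_{\mathcal R}>0$.

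LEMMA 3. (i) *The eigenvalues of $A$ in the closed right half-plane are the zeros of $P$ there. A simple zero is an algebraically simple eigenvalue.*

(ii) *Suppose $s$ is a nonreal simple zero with $\operatorname{Re}s\ge0$ and $P_{\mathcal L}(s)\ne0$, and all eigenvalues other than $s,\bar s$ have negative real parts. Let $U$ be the spectral projection of $X$ corresponding to those other eigenvalues. Set*

$$Y=-\frac{2P_{\mathcal L}(s)}{a_{i_*}(s)P'(s)}\,a(s)\cdot X,\qquad \beta=-\frac{2(s+\theta)P_{\mathcal L}(s)^2}{a_{i_*}(s)P'(s)}.$$

*Then, along a split fluid solution and for a suitable norm,*

$$\dot Y=sY+\beta\Delta,\qquad \frac d{dt}\|U\|\le-c\|U\|+C\Delta,\tag{12}$$

$$\gamma\dot\Delta=r_{\mathsf e}-\bar r_{\mathsf e}-\operatorname{Re}Y+O(\|U\|+\Delta).\tag{13}$$

*The constants are locally uniform in $\lambda$.*

PROOF. (i) The computation proving (8) is algebraic. With $\Delta=0$ it gives, for all complex $X$ and $s'$,

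$$a(s')\cdot(A-s')X=-(s'+\theta)P(s')y.\tag{14}$$

Suppose $AX=sX$, $X\ne0$ and $\operatorname{Re}s\ge0$. Then

$$\sum_j(s+\mu_{ij})\tilde\psi_{ij}=-(s+\theta)\lambda_iy.\tag{15}$$

If $y=0$, Lemma 1 gives $X=0$. Hence the eigenspace is one-dimensional, and we may normalize $y=1$. Taking $s'=s$ in (14) shows that $P(s)=0$. Dividing (14) by $s-s'$ and letting $s'\to s$ gives

$$a(s)\cdot X=(s+\theta)P'(s).\tag{16}$$

Conversely, if $P(s)=0$ and $\operatorname{Re}s\ge0$, then $a(s)\neq0$ is a left eigenvector by (14). When the zero is simple, (16) shows that the left and right eigenvectors have nonzero product. The eigenvalue is then algebraically simple.

(ii) Since $P(s)=0$, the right side of (8) equals $-(s+\theta)P_{\mathcal R}(s)\Delta=(s+\theta)P_{\mathcal L}(s)\Delta$. This is the equation for $Y$. The inequality for $U$ holds in a Lyapunov norm for the stable part of $A$.

By (3) and (11),

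$$r_{\mathsf e}-\bar r_{\mathsf e}=\gamma\dot\Delta+\ell\cdot(A+\mu_{\mathsf e})X+O(\Delta).$$

On the normalized eigenvector, the middle term is $(s+\mu_{\mathsf e})\tilde\psi_{\mathsf e}$. To evaluate it, multiply (15) by $a_i(s)$ and sum over $i\in\mathcal L$. By (7), every edge except $\mathsf e$ cancels, leaving

$$a_{i_*}(s)(s+\mu_{\mathsf e})\tilde\psi_{\mathsf e}=-(s+\theta)P_{\mathcal L}(s).$$

Together with (16), this shows that the eigenspaces of $s$ and $\bar s$ contribute $\operatorname{Re}Y$ to the middle term for real $X$. This proves (13). □

From now on the hypotheses of Theorem 2 are in force.

LEMMA 4. *There are an edge $\mathsf e$ and a vector $\lambda^0\ge0$ for which Lemma 3(ii) applies with $s=\mathrm i\omega_0$, $\omega_0>0$, and $\operatorname{Re}\beta>0$. Every neighborhood of $\lambda^0$ contains strictly positive vectors for which the continuation of this zero has positive real part.*

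PROOF. Take $\lambda_{i_0}=\rho^m$, $\lambda_{i_m}=1$ and all other entries zero. Put $\zeta(s)=(s+\mu_-)/(s+\mu_+)$. By (7), $a_{i_l}=a_{i_0}\zeta^l$, and so

$$P=a_{i_0}(\rho^m+\zeta^m).$$

The map $\zeta$ sends the open right half-plane onto the open disc with diameter $(\mu_-/\mu_+,1)$. By (2), the ray of argument $\pi/m$ meets this disc. Choose $\rho$ so that $\rho e^{\mathrm i\pi/m}$ lies on its boundary. This defines $\lambda^0$.

Points of modulus $\rho$ whose arguments exceed $\pi/m$ in absolute value lie outside the closed disc. The only zeros of $P$ in the closed right half-plane are therefore a simple pair $\pm\mathrm i\omega_0$, with $\omega_0>0$ and $\zeta(\mathrm i\omega_0)=\rho e^{\mathrm i\pi/m}$. A small change of $\rho$ moves this pair into the open right half-plane. It remains there when the zero entries of $\lambda$ are made slightly positive.

Let $\mathsf e=(i_l,j_{l+1})$, where $1\le l\le m-1$. At $\lambda^0$ and $s=\mathrm i\omega_0$,

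$$P_{\mathcal L}=\rho^ma_{i_0},\qquad P'=-\frac{m\rho^m(\mu_+-\mu_-)\,a_{i_0}}{(s+\mu_-)(s+\mu_+)}.$$

Consequently

$$\beta=\frac{2\rho^m}{m(\mu_+-\mu_-)}\,(s+\theta)(s+\mu_-)(s+\mu_+)\,\zeta^{-l}.$$

Let $\Phi$ be the sum of the arguments of the three linear factors. Each argument lies in $(0,\pi/2)$, and the last two differ by $\pi/m$. Thus $\pi/m<\Phi<3\pi/2-\pi/m$. Some $l\in\{1,\dots,m-1\}$ therefore satisfies $|\Phi-l\pi/m|<\pi/2$. For this $l$ we have $\operatorname{Re}\beta>0$. □

REMARK 1. This instability requires two classes at distance at least six. Otherwise some class $k$ is within distance two of every class. Each ratio $a_i/a_k$ then has the form $(s+\mu)/(s+\mu')$, which has positive real part when $\operatorname{Re}s\ge0$. Hence $P$ has no zero there. For such trees, outside the cases of Theorem 1, we leave the conjecture undecided.

**6. A trapping region.** We choose the parameters in the following order.

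First take a strictly positive $\lambda$ close to $\lambda^0$, with $s=\sigma+\mathrm i\omega$ and $\sigma>0$. By continuity, Lemma 3(ii) applies and $\operatorname{Re}\beta$ is bounded away from zero. The required closeness is determined by Lemma 6 and does not depend on the later choices.

Next fix $w>0$. Finally, set $\bar r_{\mathsf e}=\varepsilon$ for a small $\varepsilon>0$. Divide the remaining throughput of each class equally among its edges other than $\mathsf e$, so that $\sum_j\bar r_{ij}=e^{-\theta w}\lambda_i$. Define $\nu$ by (1). All rates $\bar r_{ij}$ other than $\bar r_{\mathsf e}$ stay bounded away from zero as $\varepsilon\to0$.

Let $D$ be the distance, in the norm $(\sum_i\lambda_ix_i^2)^{1/2}$, from $x$ to the following convex cone. Its elements are the vectors that are constant on $\mathcal L$ and constant on $\mathcal R$, with the second constant at least as large as the first.

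LEMMA 5. *There are $\rho_1,c>0$, independent of small $\varepsilon$, such that while a fluid solution is within $\rho_1$ of $\bar S$, we have $z=0$ and $\dot D\le-c$ on $\{D>0\}$.*

PROOF. Near $\bar S$ all $x_i$ are positive, so $z=0$. Hence $\sum_ir_{ij}=\sum_i\mu_{ij}\psi_{ij}$. Define $r'$ by setting $r'_{\mathsf e}=0$ and rescaling the other entries of $\bar r$, pool by pool, so that $\sum_ir'_{ij}=\sum_ir_{ij}$. Then $r'=\bar r+O(\rho_1+\varepsilon)$.

Let $\hat x$ be the projection of $x$ on the cone. By (3),

$$D\dot D=-\sum_{i,j}(x_i-\hat x_i)(r_{ij}-r'_{ij})+O((\rho_1+\varepsilon)D).$$

Since $r$ and $r'$ have the same pool totals, (4) gives

$$\sum_{i,j}x_i(r_{ij}-r'_{ij})=\sum_{i,j}r'_{ij}g_{ij},\qquad \sum_{i,j}\hat x_i(r_{ij}-r'_{ij})=(\hat x_{\mathcal L}-\hat x_{\mathcal R})r_{\mathsf e}\le0.$$

The vector equal to $x_{i_*}$ on $\mathcal L$ and to $p_{j_*}$ on $\mathcal R$ belongs to the cone. Because $\mathcal L$ and $\mathcal R$ are connected, its distance from $x$ is at most $C\sum_{(i,j)\ne\mathsf e}g_{ij}$. Thus $\sum r'_{ij}g_{ij}\ge cD$. Taking $\rho_1$ and $\varepsilon$ small proves the lemma. □

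For the rest of this section, measure $Y$, $U$, $\Delta$ and $r_{\mathsf e}$ in units of $\varepsilon$. Then (12) is unchanged, and (13) becomes

$$\gamma\dot\Delta=r_{\mathsf e}-1-\operatorname{Re}Y+O(\|U\|+\Delta),\qquad r_{\mathsf e}\ge0,\quad r_{\mathsf e}\Delta=0.\tag{17}$$

The constants do not depend on $\varepsilon$ or $w$. Put $\kappa=\sigma^{4/9}$ and $T=4\pi/\omega$. Let $K$ be the compact set of split states satisfying

$$\tfrac12\le|Y|\le1+\kappa,\qquad \|U\|\le\kappa^{5/4},\qquad \Delta\le\kappa^{5/4}.\tag{18}$$

LEMMA 6. *Let $\lambda$ be close enough to $\lambda^0$, and then let $\varepsilon$ be small enough. Every fluid solution starting in $K$ remains split and within $\rho_1/2$ of $\bar S$ on $[0,T]$. At time $T$, all inequalities in* (18) *are strict.*

PROOF. Note that $\kappa\to0$ as $\lambda\to\lambda^0$. Put $Y_0(t)=e^{\mathrm i\omega t}Y(0)$ and $h=-1-\operatorname{Re}Y_0$. For $t\le T$, as long as the solution is split and $\Delta\le\kappa^{9/8}$, equations (12) and (17) give

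$$Y=Y_0+O(\kappa^{9/8}),\qquad \|U\|=O(\kappa^{9/8}),\qquad \gamma\dot\Delta=r_{\mathsf e}+h+O(\kappa^{9/8}).\tag{19}$$

The quantity $h+O(\kappa^{9/8})$ is at most $2\kappa$. It can be positive only on a set of times of measure $O(\kappa^{1/2})$. Since $r_{\mathsf e}=0$ where $\Delta>0$, the total increase of $\Delta$ is $O(\kappa^{3/2})$. Hence $\Delta\le2\kappa^{5/4}$.

In the original units the solution stays within $C\varepsilon$ of $\bar S$, so Lemma 5 keeps it split. These estimates therefore hold throughout $[0,T]$.

Let $\varphi(t)\in[0,\pi]$ be the angle between $Y_0(t)$ and $-1$, and fix a small $\varphi_0>0$. Where $\varphi\ge\varphi_0/2$ and $\Delta>0$, (19) gives $\dot\Delta\le-c(\varphi_0)$. Thus, outside an initial interval of length $O(\kappa^{5/4})$,

$$\Delta(t)=0\qquad\text{whenever }\varphi(t)\ge\varphi_0.\tag{20}$$

In particular, $\Delta$ vanishes at some time before $T$, and so $\Delta(T)=O(\kappa^{3/2})<\kappa^{5/4}$. As $\varphi_0$ is arbitrary, we also have $\int_0^T\Delta=o(\kappa^{5/4})$. By (12),

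$$\|U(T)\|\le(e^{-cT}+o(1))\kappa^{5/4}<\kappa^{5/4}.$$

It remains to consider $|Y|$, which satisfies

$$\frac d{dt}|Y|=\sigma|Y|+\Delta\,\frac{\operatorname{Re}(\beta\bar Y)}{|Y|}.$$

Fix $\varphi_0$ so small that the last fraction is at most $-\frac12\operatorname{Re}\beta$ when $\varphi\le\varphi_0$. The initial interval excluded in (20) contributes $O(\kappa^{5/2})$ to $\int\Delta$. Since $\sigma=\kappa^{9/4}$, we obtain

$$|Y(T)|\le|Y(0)|+C\kappa^{9/4}-c\int_0^T\Delta\,dt.$$

If $|Y(0)|\le1+\kappa/2$, this gives $|Y(T)|<1+\kappa$. Otherwise $h\ge\kappa/4$ on an interval of length at least $c\kappa^{1/2}$. On that interval $\dot\Delta\ge c\kappa$ by (19), so $\int_0^T\Delta\ge c\kappa^2$. Again $|Y(T)|<1+\kappa$.

If $|Y(0)|\ge3/4$, then $|Y(T)|>1/2$ by (19). If $|Y(0)|\le3/4$, then $h\le-1/4$, and $\Delta$ vanishes after time $O(\kappa^{5/4})$. In this case

$$|Y(T)|\ge(1+\kappa^{9/4}T)|Y(0)|-C\kappa^{5/2}>\tfrac12.\qquad\square$$

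The design is now fixed, and subsequent constants may depend on it.

PROPOSITION 3. (i) *There is $\eta>0$ such that $\operatorname{dist}(\bar S,K)>2\eta$ and every fluid solution starting within $2\eta$ of $K$ is in $K$ at time $T$.*

(ii) *For every sufficiently small $\tau>0$ there is an integer $M$ such that every $\tau$-paused solution starting at $\bar S$ is in $K$ at time $MT$.*

PROOF. (i) We have $\bar S\notin K$, since $Y=0$ at $\bar S$. By compactness, solutions starting sufficiently near $K$ are uniformly close on $[0,T]$ to solutions starting in $K$. By Lemmas 5 and 6, they are split at time $T$. The strict inequalities of Lemma 6 have a uniform margin, again by compactness, so these solutions satisfy (18) at time $T$.

(ii) During the pause, the right side of (8) has the additional term $a_{i'}(s)\mu_{i'j'}\psi_{i'j'}$. The solution remains within $O(\tau)$ of $\bar S$, so

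$$a(s)\cdot X(\tau)=a_{i'}(s)\bar r_{i'j'}\tau+O(\tau^2).$$

The coefficient of $\tau$ is nonzero. By Lemma 5, the solution becomes split after a further time $O(\tau)$. By (17), $\Delta$ then reaches zero after another time $O(\tau)$. Throughout these two intervals the distance from $\bar S$ is $O(\tau)$, so (8) shows that $a(s)\cdot X$ changes by only $O(\tau^2)$.

We therefore reach a split state with

$$\Delta=0,\qquad c\tau\le|Y|\le C\tau,\qquad \|U\|\le C\tau.$$

As long as $|Y|\le3/4$, Lemma 5 and (17) keep the solution split with $\Delta=0$. Thus $\|U\|$ decreases and $|Y|$ grows at the exponential rate $\sigma$.

The solution lies in $K$ while $1/2\le|Y|\le3/4$. This lasts for a time $\sigma^{-1}\log(3/2)$, which exceeds $T$ because $\sigma$ is small. Hence the solution is in $K$ at some multiple of $T$, bounded in terms of $\tau$. By (i), it is in $K$ at all later multiples. □

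**7. Failure of the conjecture in steady state.**

PROPOSITION 4. *For the design of Section 6 there is a neighborhood $V$ of $\bar S$ such that $\mathbb P(S^n(0)\in V)\to0$.*

PROOF. Let $O$ be the open $\eta$-neighborhood of $K$. By Propositions 1(i) and 3(i), there is $c_0>0$ such that, for large $n$,

$$\mathbb P(S^n(0)\in O,\ S^n(T)\notin O)\le e^{-c_0n}.$$

By stationarity and a union bound, for every integer $M\geq1$,

$$\mathbb P(S^n(0)\notin O,\ S^n(MT)\in O)=\mathbb P(S^n(0)\in O,\ S^n(MT)\notin O)\le Me^{-c_0n}.\tag{21}$$

Choose $\tau$ small enough for Proposition 3(ii) and such that $\mu_{i'j'}\nu_{j'}\tau<c_0$. Take the corresponding $M$. By compactness, every $\tau$-paused solution starting close enough to $\bar S$ is within $\eta/2$ of $K$ at time $MT$. Proposition 1(ii) therefore provides a neighborhood $V$ of $\bar S$, disjoint from $O$, with

$$\mathbb P(S^n(0)\in V,\ S^n(MT)\notin O\mid E_\tau^n)\to0.$$

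Since $E_\tau^n$ is independent of $S^n(0)$, (21) yields

$$\mathbb P(S^n(0)\in V)\le\frac{Me^{-c_0n}}{\mathbb P(E_\tau^n)}+o(1).$$

By (6) and the choice of $\tau$, the right side tends to zero. □

PROOF OF THEOREM 2. By Proposition 4, no stationary limit is identically $\bar S$.

(i) If (C2) held along a subsequence, Proposition 1 would give a stationary limit with $x\equiv\bar x$. By Lemma 1, that limit would be $\bar S$.

(ii) Suppose $R^n\to\bar r$ along a subsequence, and take a stationary limit along it. Then $\mathbb E\psi=\bar\psi$. Hence $\mathbb Ez=0$, so $z\equiv0$. Taking expectations in (5) gives $\mathbb Ex_i=\bar x$ for every $i$.

Each pool has a dedicated class, so Lemma 2 gives $\mathbb Ep_j=\bar x$. The nonnegative gaps $g_{ij}$ thus have mean zero and vanish identically. Since $\mathcal T$ is connected, all the $x_i$ coincide. The solution is therefore split with $\Delta=0$, and $\dot X=AX$ on $\mathbb R$.

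The matrix $A$ has no eigenvalue on the imaginary axis, and $X$ is bounded. It follows that $X\equiv0$. The limit is then $\bar S$, a contradiction.

For the last assertion, take $w$ so large that

$$e^{\theta w}\min_i\lambda_i>\Lambda\,\frac{\max\mu_{ij}}{\min\mu_{ij}}.$$

By (1), every $\lambda_i$ then exceeds the largest possible completion rate of any pool. Where $z_j>0$, a dedicated class $i$ of pool $j$ has $x_i=0$ and hence $r_{ij}=\lambda_i$. Thus $\dot z_j\le-c$ there, and every fluid solution on $\mathbb R$ has $z\equiv0$.

If the normalized matching rates converged to the normalized $\bar r$ along a subsequence, a stationary limit would satisfy $\mathbb E\psi=q\bar\psi$ for some constant $q$. Since $z\equiv0$, we would have $q=1$. This has just been excluded. □

## APPENDIX

PROOF OF PROPOSITION 1. Let $H_i^n(t,u)$ count the class-$i$ customers who arrived in $[t-u,t]$ and whose patience has not expired by time $t$, whether or not they have entered service. Customers of a given class enter service in order of arrival. Therefore

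$$|Q_i^n(t)-H_i^n(t,W_i^n(t))|\le1.\tag{22}$$

The pairs (arrival time, expiry time) form a Poisson process, and

$$\mathbb EH_i^n(t,u)=n\lambda_i(1-e^{-\theta u})/\theta.$$

Fix $\delta>0$. Let $G_\delta^n$ be the event on which both of the following hold.

(a) Each $H_i^n(t,u)$ is within $\delta n$ of its mean, for all $t\in[0,T]$ and $u\ge0$.

(b) On $[0,T]$, each counting process of arrivals, abandonments or completions is within $\delta n$ of its compensator. The respective intensities are $n\lambda_i$, $\theta Q_i^n$ and $\mu_{ij}\Psi_{ij}^n$.

The class-$i$ points relevant to (a) have total intensity $n\lambda_i(T+1/\theta)$. The sets counted in (a) can be approximated from inside and outside, to within intensity $\delta n/2$, by a finite family of sets independent of $n$. Poisson tail bounds show that (a) fails with exponentially small probability.

On (a), all intensities in (b) are at most $Cn$. The exponential martingale inequality, applied to the processes stopped when this bound is exceeded, gives

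$$\mathbb P(G_\delta^n)\ge1-e^{-c(\delta)n}$$

for large $n$. The estimate involving $W_i^n$ follows from (22).

We claim that, for small $\delta$ and large $n$, every path in $G_\delta^n$ is within $\eta$ of a fluid solution. Otherwise, choose violating paths with $n\to\infty$ and $\delta\to0$. Every entry into service coincides with an arrival or a completion. By (b), the scaled cumulative entries are thus asymptotically Lipschitz, with the constant specified in Section 2. Along a subsequence, they and $S^n$ converge uniformly. The balance equations give (3).

An idle server and a compatible waiting customer never coexist, so $z_jp_j=0$ in the limit. Suppose $g_{ij}(t)>0$, and choose $k\sim j$ with $x_k(t)>x_i(t)$. By (22) and (a), for large $n$, queue $k$ is nonempty and $W_k^n>W_i^n$ throughout a neighborhood of $t$. Pool $j$ starts no class-$i$ service in that neighborhood. Hence $r_{ij}g_{ij}=0$. The limit is a fluid solution, which proves the claim and part (i).

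Conditioning on $E_\tau^n$ removes the points of the specified clocks in $(0,\tau]$ and leaves the laws of all other primitives unchanged. The same argument therefore proves (ii). Part (iii) follows from (i), stationarity and the compactness of the set of fluid solutions. □

## REFERENCES

[1] ADAN, I., BOON, M. and WEISS, G. (2019). Design heuristic for parallel many server systems. *European J. Oper. Res.* **273** 259–277.

[2] ADAN, I. and WEISS, G. (2012). Exact FCFS matching rates for two infinite multitype sequences. *Oper. Res.* **60** 475–489.

[3] ADAN, I. and WEISS, G. (2014). A skill based parallel service system under FCFS-ALIS—steady state, overloads, and abandonments. *Stoch. Syst.* **4** 250–299.

[4] ATAR, R. (2005). A diffusion model of scheduling control in queueing systems with many servers. *Ann. Appl. Probab.* **15** 820–852.

[5] CALDENTEY, R., KAPLAN, E. H. and WEISS, G. (2009). FCFS infinite bipartite matching of servers and customers. *Adv. in Appl. Probab.* **41** 695–730.

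[6] DESOER, C. A. and VIDYASAGAR, M. (1975). *Feedback Systems: Input–Output Properties.* Academic Press, New York.

[7] FOSS, S. and CHERNOVA, N. (1998). On the stability of a partially accessible multi-station queue with state-dependent routing. *Queueing Syst.* **29** 55–73.

[8] FREIDLIN, M. I. and WENTZELL, A. D. (1998). *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, New York.

[9] GURVICH, I. and WHITT, W. (2009). Queue-and-idleness-ratio controls in many-server service systems. *Math. Oper. Res.* **34** 363–396.

[10] NOV, Y., WEISS, G. and ZHANG, H. (2022). Fluid models of parallel service systems under FCFS. *Oper. Res.* **70** 1182–1218.

[11] PERRY, O. and WHITT, W. (2016). Chattering and congestion collapse in an overload switching control. *Stoch. Syst.* **6** 132–210.

[12] STOLYAR, A. L. and YUDOVINA, E. (2013). Systems with large flexible server pools: Instability of "natural" load balancing. *Ann. Appl. Probab.* **23** 2099–2138.

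[13] TALREJA, R. and WHITT, W. (2008). Fluid models for overloaded multiclass many-server queueing systems with first-come, first-served routing. *Management Sci.* **54** 1513–1527.

[14] WEISS, G. (2021). *Scheduling and Control of Queueing Networks.* Cambridge Univ. Press.

[15] ZHAN, D. and WEISS, G. (2018). Many-server scaling of the N-system under FCFS–ALIS. *Queueing Syst.* **88** 27–71.
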